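\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title{A short proof of the equilibrium problem for\\ multiple Meixner-Pollaczek polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bender, Delvaux and Kuijlaars characterized the limiting zero distribution of the multiple Meixner-Pollaczek polynomials with two symmetric weights by a constrained vector equilibrium problem. We give a short and self-contained proof of their theorem, including the formulas for the supports and the density. A difference equation in the variable of the polynomial determines the Cauchy transform of the limit. This transform is expressed through one root of a cubic equation, a second root supplies the constrained measure, and the variational conditions follow from the location of the roots. The existence of the limit is obtained without any symmetry assumption.
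\end{abstract}

\section{Introduction}

The subject of this paper is the zero distribution of polynomials that are orthogonal with respect to two Meixner-Pollaczek weights at once. Such polynomials appear in \cite[Sec.~4.3.3]{BCV}. Bender, Delvaux and Kuijlaars \cite{BDK} met them in an inhomogeneous six-vertex model, and proved that for symmetric weights the rescaled zeros are governed by an equilibrium problem for two measures. One measure lives on the real line and is subject to an external field. The other lives on the imaginary axis and is subject to an upper constraint.

The proof in \cite{BDK}, which is the only one we have found in the literature, follows the method of Kuijlaars and Rom\'an \cite{KR}. It computes a four term recurrence relation, uses interlacing to establish ratio asymptotics for locally block Toeplitz matrices, and invokes the equilibrium problem for banded block Toeplitz matrices \cite{Del}. The resulting one-parameter family of equilibrium problems is then integrated, and the field, the constraint and the density are found by evaluating three integrals.

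Our aim is to prove the same theorem without any of these steps. We work with one polynomial at a time. Its Rodrigues formula gives a difference equation, which in the limit becomes an explicit equation for the Cauchy transform of the zeros. In the symmetric case this is a cubic equation. If $\theta_1,\theta_2,\theta_3$ are the arctangents of its roots, then the two equilibrium measures have Cauchy transforms $\pi-2\theta_1$ and $2\theta_3+2t$, and the variational conditions come from the identity $\theta_1+\theta_2+\theta_3=\pi/2$. Apart from Stirling's formula, Helly's selection theorem and the Stieltjes inversion formula, we use only basic real and complex analysis.

Several of the ideas have earlier sources. The Rodrigues formula, which we prove again, is in \cite{BDK} in a slightly different form. Our argument for the reality of the zeros is of the kind used by P\'olya \cite{Pol}. Difference equations for the related multiple Meixner polynomials are known, see e.g.\ \cite{Lee}. Krasovsky \cite{Kra} used second order difference equations to find zero densities, including that of the ordinary Meixner-Pollaczek polynomials, assuming the density to be piecewise smooth. Passing to the limit away from the real line, as is customary for differential equations, makes such an assumption unnecessary. The relation between the two Cauchy transforms and the three sheets of a Riemann surface is modeled on the random matrix model with external source \cite{BlDK}, and our cubic is a rescaling of Pastur's cubic from that model. Similar constrained problems, and solutions in terms of logarithms of algebraic functions, occur in \cite{AA,ALM,Sor}.

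\section{Statement of results}

\subsection{Multiple Meixner-Pollaczek polynomials}

Fix $\lambda>0$ and distinct $t_1,t_2\in(-\pi/2,\pi/2)$, and put
\[
W(x)=\Gamma(\lambda+ix)\Gamma(\lambda-ix),\qquad w_j(x)=\frac{1}{2\pi}e^{2t_jx}W(x),\qquad \alpha_j=e^{-2it_j}.
\]
The numbers $\alpha_1$, $\alpha_2$ and $-1$ are distinct. We denote by $T$ the shift $(Tf)(x)=f(x+i)$.

\begin{lemma}\label{lem:rod} (Rodrigues formula, real zeros)
Let $k_1,k_2\geq0$ be integers and $n=k_1+k_2$. Exactly one monic polynomial $P_{k_1,k_2}$ of degree $n$ satisfies
\begin{equation}\label{orth}
\int_\R P_{k_1,k_2}(x)\,x^m w_j(x)\,\ud x=0,\qquad 0\leq m<k_j,\quad j=1,2.
\end{equation}
Its zeros are real, and $WP_{k_1,k_2}$ is a nonzero constant multiple of
\begin{equation}\label{rod}
F=(T-\alpha_1)^{k_1}(T-\alpha_2)^{k_2}g,\qquad g(x)=\Gamma(\lambda+n+ix)\Gamma(\lambda-ix).
\end{equation}
\end{lemma}

\subsection{Limiting zero distribution}

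Let $\rho_n=\frac1n\sum_{l=1}^n\delta_{x_l}$, where $x_1,\ldots,x_n$ are the zeros of the rescaled polynomial $P_{k_1,k_2}(nx)$. Throughout the paper,
\[
\Omega=\{x\in\C\mid \re x>0,\ \im x>0\}.
\]

\begin{proposition}\label{prop:zeros} (Limiting zero distribution)
Let $n=k_1+k_2\to\infty$ with $k_j/n\to\kappa_j$. Then $\rho_n$ converges weakly to a probability measure $\nu_1$ on $\R$. For $x\in\Omega$ with $\im x$ large, the Cauchy transform $G=G_1(x):=\int(x-s)^{-1}\ud\nu_1(s)$ solves
\begin{equation}\label{Geq}
2x=\cot\frac G2+\kappa_1\tan\Big(\frac G2+t_1\Big)+\kappa_2\tan\Big(\frac G2+t_2\Big).
\end{equation}
\end{proposition}

\subsection{Equilibrium problem}

Now let $t_1=-t_2=t\in(0,\pi/2)$, and write $b=\tan t$. Let $\sigma$ be the measure on $i\R$ with constant density $2t/\pi$. With $I(\mu,\nu)=\iint\log\frac1{|x-y|}\,\ud\mu(x)\,\ud\nu(y)$, consider
\[
E(\mu,\nu)=I(\mu,\mu)+I(\nu,\nu)-I(\mu,\nu)+(\pi-2t)\int|x|\,\ud\mu(x).
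\]
We call a pair of positive measures $(\mu,\nu)$ \emph{admissible} if $\mu$ has mass $1$ on $\R$, $\nu$ has mass $1/2$ on $i\R$, $\nu\leq\sigma$, and $\log(1+|x|)$ is integrable for both. The last condition only says that $E$ makes sense: if it fails for one of the measures, then $I(\mu,\nu)=-\infty$ while the energy of that measure is $-\infty$ or undefined. Define $c_1,c_2>0$ by
\begin{equation}\label{c12}
c_1^2=\frac{S+K}{32b^2},\quad c_2^2=\frac{S-K}{32b^2},\qquad
K=27b^4+18b^2-1,\quad S=\sqrt{b^2+1}\,(9b^2+1)^{3/2}.
\end{equation}
Expanding shows that $S^2=K^2+64b^2$, so that $S>|K|$. The following is the main theorem of \cite{BDK}.

\begin{theorem}\label{thm:main} (Equilibrium problem)
Let $t_1=-t_2=t\in(0,\pi/2)$, $k_1=\lceil n/2\rceil$ and $k_2=\lfloor n/2\rfloor$. The functional $E$ has exactly one minimizer $(\nu_1,\nu_2)$ among the admissible pairs, and $\rho_n\to\nu_1$ weakly as $n\to\infty$. We have
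\[
\supp\nu_1=[-c_1,c_1],\qquad \supp(\sigma-\nu_2)=i\R\setminus(-ic_2,ic_2).
\]
The measure $\nu_1$ is absolutely continuous, and for $0<|x|<c_1$,
\begin{equation}\label{dens}
\frac{\ud\nu_1}{\ud x}=\frac1{2\pi}\log\left|\frac{1+iw}{1-iw}\right|,\qquad
w=\frac{(4+z(b^2-1))(4+z(b^2+1))}{16z|x|},
\end{equation}
where $z$ is that root of
\begin{equation}\label{zeq}
\frac{(4+z(b^2+1))^2(4+zb^2)}{64z}=x^2
\end{equation}
for which $\im w<0$.
\end{theorem}

\subsection{Outline of the paper}

Section~\ref{sec:zeros} deals with the polynomials and contains the proofs of Lemma~\ref{lem:rod} and Proposition~\ref{prop:zeros}. In Section~\ref{sec:equil} we solve \eqref{Geq} in the symmetric case and deduce Theorem~\ref{thm:main}.

\section{Proofs of Lemma~\ref{lem:rod} and Proposition~\ref{prop:zeros}}\label{sec:zeros}

\subsection{Proof of Lemma~\ref{lem:rod}}

To a polynomial $A(\zeta)=\sum_{j=0}^na_j\zeta^j$ we associate
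\begin{equation}\label{pA}
p_A(x):=\frac{(A(T)g)(x)}{W(x)}=\sum_{j=0}^n a_j\,(\lambda+ix)_{n-j}(\lambda-ix)_j,
\end{equation}
where $(a)_j=a(a+1)\cdots(a+j-1)$. This is a polynomial of degree at most $n$, in which $x^n$ has coefficient $i^nA(-1)$.

The function $g$ is analytic in the strip $0\leq\im x\leq n$. By Stirling's formula it decays there like $e^{-\pi|\re x|}$, up to a power of $|x|$. For real $|\theta|<\pi/2$ we may therefore shift the contour:
\[
\int_\R g(x+iy)e^{2\theta x}\,\ud x=e^{-2iy\theta}\,\widehat g(\theta),\qquad 0\leq y\leq n,
\qquad\text{where }\ \widehat g(\theta)=\int_\R g(x)e^{2\theta x}\,\ud x.
\]
For $y=n/2$ the integrand on the left is positive, so the smooth function $\widehat g$ has no zeros. Taking $y=0,\ldots,n$ gives
\begin{equation}\label{laplace}
\int_\R p_A(x)W(x)e^{2\theta x}\,\ud x=A(e^{-2i\theta})\,\widehat g(\theta).
\end{equation}
Hence $A\mapsto p_A$ is injective, and so bijective, on the polynomials of degree at most $n$. The conditions \eqref{orth} for $p_A$ say that \eqref{laplace} vanishes to order at least $k_j$ at $\theta=t_j$, for $j=1,2$. Thus they hold if and only if $A$ is a constant multiple of $(\zeta-\alpha_1)^{k_1}(\zeta-\alpha_2)^{k_2}$. Since this product is nonzero at $-1$, we obtain existence, uniqueness and \eqref{rod}.

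Next we show by induction on $n$, for all $\lambda>0$ simultaneously, that $p_A$ has no zeros off $\R$ whenever $A$ has degree $n$ and all its zeros lie on the unit circle. This is trivial for $n=0$. Write $A=(\zeta-\alpha)\widetilde A$, and let $q$ be the polynomial \eqref{pA} formed with $\widetilde A$, $n-1$ and $\lambda+1/2$. Comparing terms in \eqref{pA}, we see that
\[
p_A(x)=(\lambda-ix)\,q(x+i/2)-\alpha\,(\lambda+ix)\,q(x-i/2).
\]
Let $\im x>0$. Then $|\lambda-ix|>|\lambda+ix|$. As the zeros of $q$ are real, also $q(x+i/2)\neq0$ and $|q(x+i/2)|\geq|q(x-i/2)|$. So the first term has larger modulus than the second, and $p_A(x)\neq0$. For $\im x<0$ the two terms exchange roles. \qed

\subsection{Proof of Proposition~\ref{prop:zeros}}

We first derive a difference equation for the function $F$ in \eqref{rod}. Put
\begin{align*}
A(\zeta)&=(\zeta-\alpha_1)^{k_1}(\zeta-\alpha_2)^{k_2},\qquad B(\zeta)=(\zeta-\alpha_1)(\zeta-\alpha_2),\\
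D(\zeta)&=(k_1+1)(\zeta-\alpha_2)+(k_2+1)(\zeta-\alpha_1),
\end{align*}
so that $F=A(T)g$ and $(AB)'=AD$. The functional equation of the gamma function gives
\[
\big[ix(T+1)+(\lambda+n-1)T-\lambda\big]g=0.
\]
For every polynomial $C$ we have $C(T)(ixf)=ix\,C(T)f-TC'(T)f$, as one checks on monomials. Applying $(AB)(T)$ to the equation for $g$, we therefore find
\begin{equation}\label{diffeq}
\Big[ix(T+1)B(T)-T(T+1)D(T)+\big((\lambda+n-1)T-\lambda\big)B(T)\Big]F=0.
\end{equation}

By Helly's theorem, every subsequence of $(\rho_n)$ has a further subsequence that converges vaguely to a measure $\rho$ on $\R$ of mass at most $1$. Let $G$ be the Cauchy transform of $\rho$, and fix $x\in\Omega$ and $j\in\{0,1,2,3\}$. The zeros $x_l$ are real, so $|x-x_l|\geq\im x$, and along the subsequence
\[
\frac{P_{k_1,k_2}(nx+ij)}{P_{k_1,k_2}(nx)}=\prod_{l=1}^n\Big(1+\frac{ij}{n(x-x_l)}\Big)
=\exp\Big(ij\int\frac{\ud\rho_n(s)}{x-s}+O(1/n)\Big)\to e^{ijG(x)}.
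\]
Since $W(x+i)/W(x)=(\lambda-ix)/(\lambda-1+ix)$, we also have $W(nx+ij)/W(nx)\to(-1)^j$. Consequently
\[
\frac{(T^jF)(nx)}{F(nx)}\to\zeta^j,\qquad \zeta:=-e^{iG(x)}.
\]
We evaluate \eqref{diffeq} at $nx$, divide by $nF(nx)$ and pass to the limit. This gives
\begin{equation}\label{limeq}
ix(\zeta+1)B(\zeta)-\zeta(\zeta+1)\big(\kappa_1(\zeta-\alpha_2)+\kappa_2(\zeta-\alpha_1)\big)+\zeta B(\zeta)=0.
\end{equation}
Here $\zeta\neq-1$, because $B(-1)\neq0$. If $\im x$ is large, then $|G(x)|\leq1/\im x$ is small, and so $B(\zeta)\neq0$. Thus
\[
ix=-\frac{\zeta}{\zeta+1}+\frac{\kappa_1\zeta}{\zeta-\alpha_1}+\frac{\kappa_2\zeta}{\zeta-\alpha_2}.
\]
This is \eqref{Geq}, since $\kappa_1+\kappa_2=1$ and
\[
\frac{\zeta}{\zeta+1}=\frac12-\frac i2\cot\frac G2,\qquad
\frac{\zeta}{\zeta-\alpha_j}=\frac12+\frac i2\tan\Big(\frac G2+t_j\Big).
\]

The right-hand side of \eqref{Geq} has a simple pole with residue $2$ at $G=0$, so it is injective near $0$. Hence \eqref{Geq} determines $G(x)$ for large $\im x$, and $\rho$ does not depend on the subsequence. Moreover $xG(x)\to1$ as $x\to\infty$ along the ray $\arg x=\pi/4$. So $\rho$ has mass $1$, and the convergence is weak. \qed

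\section{Proof of Theorem~\ref{thm:main}}\label{sec:equil}

From now on $t_1=-t_2=t$ and $\kappa_1=\kappa_2=1/2$, and $\nu_1$ is the measure from Proposition~\ref{prop:zeros}. It is even, because $P_{k,k}(-x)=P_{k,k}(x)$ by uniqueness.

\subsection{The functions $\theta_1$, $\theta_2$ and $\theta_3$}

In terms of $u=\cot(G/2)$, equation \eqref{Geq} reads
\begin{equation}\label{R}
x=R(u):=\frac u2+\frac{1+b^2}{4}\Big(\frac1{u-b}+\frac1{u+b}\Big)=\frac{u(1+u^2)}{2(u^2-b^2)}.
\end{equation}
This is equivalent to the cubic equation
\begin{equation}\label{cubic}
u^3-2xu^2+u+2b^2x=0,
\end{equation}
whose discriminant is, by \eqref{c12},
\begin{equation}\label{disc}
\Delta(x)=64b^2x^4-4Kx^2-4=64b^2(x^2-c_1^2)(x^2+c_2^2).
\end{equation}
As $x\to\infty$, we see from \eqref{R} that the three roots behave like
\begin{equation}\label{asy}
u_1=2x+O(x^{-1}),\quad u_2=b+\frac{1+b^2}{4x}+O(x^{-2}),\quad u_3=-b+\frac{1+b^2}{4x}+O(x^{-2}).
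\end{equation}

The function $R$ is real on $\R\setminus\{\pm b\}$ and imaginary on $i\R$. So for $x\in\Omega$ no root lies on a coordinate axis, and the number of roots in each open quadrant is constant. Looking at \eqref{asy} on the ray $\arg x=\pi/4$, we conclude that $u_1,u_2,u_3$ are analytic in $\Omega$, with values in the \emph{first, fourth and third quadrant} respectively. Being roots of the monic equation \eqref{cubic}, they extend continuously to $\overline\Omega$.

Define $\theta_j=\arctan u_j$ in $\Omega$, with the principal branch. Then $\theta_j$ lies in the same quadrant as $u_j$, and $|\re\theta_j|<\pi/2$. Since $\pm i$ are roots only for $x=0$, the $\theta_j$ extend continuously to $\overline\Omega\setminus\{0\}$. On the two half-axes we always use these boundary values.

\begin{lemma}\label{lem:theta} (Location of the roots)
\begin{itemize}
\item[\rm(a)] $\theta_1+\theta_2+\theta_3=\pi/2$.
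\item[\rm(b)] Let $x>0$. Then $\theta_3$ is real. If $x<c_1$, then $\theta_2=\overline{\theta_1}$ and $\im\theta_1>0$. If $x>c_1$, then $\theta_1,\theta_2$ are real and $\theta_1>\theta_2$. Moreover $(u_1,u_2,u_3)=(i,-i,0)$ at $x=0$.
\item[\rm(c)] Let $x=iy$, $y>0$. If $y>c_2$, then $\theta_2=-\overline{\theta_3}$ and $\re\theta_3<0$. If $y<c_2$, then $\theta_2,\theta_3$ are imaginary and $\im\theta_2<\im\theta_3$.
\item[\rm(d)] $-t<\re\theta_3<0$ in $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{cubic} we have $u_1u_2+u_1u_3+u_2u_3=1$, which means that $\cos(\theta_1+\theta_2+\theta_3)=0$. So the sum is constant, and by \eqref{asy} it tends to $\pi/2+t-t$ at infinity.

(b) For $x>0$ no root is imaginary, so $u_3$ is the only root in the left half-plane. The cubic is real, hence $u_3$ is real. At $x=0$ the roots are $0,\pm i$, and their labels follow. If $0<x<c_1$, then $\Delta<0$, so $u_1,u_2$ are nonreal and conjugate. If $x>c_1$, then $\Delta>0$, so $u_1,u_2$ are real and distinct, and they keep the order $u_1>u_2$ that they have near infinity.

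(c) Now no root is real, so $u_1$ is the only root in the upper half-plane. The numbers $u_j/i$ are the roots of a real cubic with discriminant $-\Delta$, hence $u_1$ is imaginary. If $y>c_2$, then $-\Delta<0$, so $u_2=-\overline{u_3}$ and these roots are not imaginary. If $y<c_2$, then $-\Delta>0$, so $u_2=-iv_2$ and $u_3=-iv_3$ with distinct $v_2,v_3>0$. They keep the order $v_2>v_3$ that they have at $y=0$. From $y=v_j(1-v_j^2)/(2v_j^2+2b^2)$ we get $v_j<1$, and therefore $\theta_j=-i\operatorname{artanh}v_j$ for $j=2,3$.

(d) With $u=\tan\theta$, equation \eqref{R} becomes
\[
\frac{\cos^2t}{x}=\frac{2u}{1+u^2}-\frac{2b^2}{(1+b^2)u}=\sin2\theta-2\sin^2t\,\cot\theta .
\]
Write $\theta_3=p+iq$, where $-\pi/2<p<0$, and take real parts:
\[
0<\sin2p\,\Big(\cosh2q-\frac{\sin^2t}{\sin^2p+\sinh^2q}\Big).
\]
As $\sin2p<0$ and $\cosh 2q\geq1$, this forces $\sin^2p<\sin^2t$.
\end{proof}

\subsection{Density of $\nu_1$}\label{sub:nu1}

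Let $x\to\infty$ along the ray $\arg x=\pi/4$. The root $\cot(G_1(x)/2)$ of \eqref{R} tends to infinity, so it equals $u_1$. Then $G_1/2$ and $\pi/2-\theta_1$ have the same cotangent and both tend to $0$, so they eventually agree. By analytic continuation,
\begin{equation}\label{G1}
G_1=\pi-2\theta_1\qquad\text{in }\Omega.
\end{equation}
By Stieltjes inversion, $\nu_1$ has on $(0,\infty)$ the continuous density
\begin{equation}\label{densu}
\frac{\ud\nu_1}{\ud x}=\frac2\pi\im\theta_1=\frac1\pi\log\left|\frac{u_1+i}{u_1-i}\right|.
\end{equation}
Since $i$ is a simple zero of $R$, we have $\theta_1=O(\log(1/|x|))$ as $x\to0$. Thus $xG_1(x)\to0$, so $\nu_1$ has no atom at $0$, and its density is square integrable. Lemma~\ref{lem:theta}(b) and evenness give $\supp\nu_1=[-c_1,c_1]$.

To obtain \eqref{dens}, let $0<x<c_1$ and substitute $z=4/(u^2-b^2)$. Then
\[
4+zb^2=zu^2,\qquad 4+z(b^2\pm1)=z(u^2\pm1),\qquad R(u)=zu(u^2+1)/8.
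\]
Equation \eqref{zeq} becomes $R(u)^2=x^2$. As $R$ is odd, its roots $z$ are those given by $u=u_1,u_2,u_3$, and for these
\[
w=\frac12\Big(u-\frac1u\Big),\qquad \frac{1+iw}{1-iw}=-\Big(\frac{u-i}{u+i}\Big)^2.
\]
Now $\im w$ has the sign of $\im u$. So the condition $\im w<0$ selects $u=u_2=\overline{u_1}$, and \eqref{dens} is the same as \eqref{densu}.

\subsection{The measure $\nu_2$ and the constraint}\label{sub:nu2}

Put
\begin{equation}\label{G2}
G_2=2\theta_3+2t.
\end{equation}
By Lemma~\ref{lem:theta}(b), this function is continuous on $\overline\Omega$ and real on $[0,\infty)$. It extends by reflection to a function that is analytic for $\re x>0$ and continuous for $\re x\geq0$. By \eqref{asy} we have $G_2(x)=\frac1{2x}+O(x^{-2})$ at infinity. The Schwarz integral formula for the half-plane then gives
\[
G_2(x)=\int_{i\R}\frac{\ud\nu_2(s)}{x-s}\quad\text{for }\re x>0,\qquad\text{where }\ 
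\ud\nu_2(iy):=\frac1\pi\re G_2(iy)\,\ud y.
\]
The density of $\nu_2$ is even and $O(y^{-2})$, and it lies in $[0,2t/\pi]$ by Lemma~\ref{lem:theta}(d). The mass is $\lim_{x\to+\infty}xG_2(x)=1/2$. Hence $(\nu_1,\nu_2)$ is admissible. By Lemma~\ref{lem:theta}(c), the density equals $2t/\pi$ for $|y|<c_2$ and is smaller for $|y|>c_2$. Thus $\supp(\sigma-\nu_2)=i\R\setminus(-ic_2,ic_2)$.

\subsection{Variational conditions}

Write $\U^\mu(x)=\int\log\frac1{|x-s|}\,\ud\mu(s)$, and define
\[
\Phi_1(x)=2\U^{\nu_1}(x)-\U^{\nu_2}(x)+(\pi-2t)|x|,\qquad \Phi_2(x)=2\U^{\nu_2}(x)-\U^{\nu_1}(x).
\]
Both measures have square integrable densities and finite logarithmic moments, so their potentials are continuous on $\C$. The functions $\Phi_1$ and $\Phi_2$ are even.

\begin{proposition}\label{prop:EL} (Variational conditions)
There are constants $\ell_1,\ell_2$ such that
\begin{align*}
\Phi_1&\geq\ell_1\ \text{ on }\R,&&\text{with equality on }[-c_1,c_1],\\
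\Phi_2&\leq\ell_2\ \text{ on }i\R,&&\text{with equality outside }(-ic_2,ic_2).
\end{align*}
\end{proposition}

\begin{proof}
In $\Omega$, the derivatives of $\U^{\nu_j}$ in the horizontal and vertical directions are $-\re G_j$ and $\im G_j$. Since $\U^{\nu_j}$ and $G_j$ are continuous on $\overline\Omega\setminus\{0\}$, these formulas persist for the derivatives along the two half-axes. By \eqref{G1}, \eqref{G2} and Lemma~\ref{lem:theta}(a),
\begin{align*}
\frac{\ud}{\ud x}\Phi_1(x)&=\re(G_2-2G_1)+\pi-2t=2\re(\theta_1-\theta_2),&&x>0,\\
\frac{\ud}{\ud y}\Phi_2(iy)&=\im(2G_2-G_1)=2\im(\theta_3-\theta_2),&&y>0.
\end{align*}
By Lemma~\ref{lem:theta}(b), the first derivative is zero for $x<c_1$ and positive for $x>c_1$. By Lemma~\ref{lem:theta}(c), the second is positive for $y<c_2$ and zero for $y>c_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It only remains to show that $(\nu_1,\nu_2)$ is the unique minimizer. This is the standard convexity argument, which we include because the supports are unbounded.

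Let $(\mu,\nu)$ be admissible with $E(\mu,\nu)<\infty$, and put $\eta_1=\mu-\nu_1$ and $\eta_2=\nu-\nu_2$. All energies among $\mu,\nu,\nu_1,\nu_2$ converge absolutely. Indeed, the logarithmic moments are finite, $I(\mu,\mu)<\infty$, and the other three measures have square integrable densities. So we may expand
\begin{multline}\label{expand}
E(\mu,\nu)-E(\nu_1,\nu_2)=\int(\Phi_1-\ell_1)\,\ud\eta_1+\int(\Phi_2-\ell_2)\,\ud\eta_2\\
+I\big(\eta_1-\tfrac12\eta_2,\eta_1-\tfrac12\eta_2\big)+\tfrac34I(\eta_2,\eta_2),
\end{multline}
where the constants could be inserted because $\eta_1$ and $\eta_2$ have total mass zero.

By Proposition~\ref{prop:EL}, the first integral equals $\int(\Phi_1-\ell_1)\,\ud\mu\geq0$. The second integrand vanishes outside $(-ic_2,ic_2)$. On this interval it is nonpositive and $\eta_2=\nu-\sigma\leq0$, so the second integral is nonnegative too.

Finally, let $\eta$ be a real signed measure of total mass zero with absolutely convergent energy. In the formula $\log\frac1r=\int_0^\infty(e^{-sr^2}-e^{-s})\frac{\ud s}{2s}$ the integrand has constant sign for each $r$, so Fubini's theorem gives
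\[
I(\eta,\eta)=\int_0^\infty\Big(\iint e^{-s|x-y|^2}\,\ud\eta(x)\,\ud\eta(y)\Big)\frac{\ud s}{2s}.
\]
The Gaussian has a strictly positive Fourier transform, hence $I(\eta,\eta)>0$ unless $\eta=0$.

Thus \eqref{expand} is nonnegative, and it vanishes only if $\eta_1=\eta_2=0$. Together with Proposition~\ref{prop:zeros} and Sections~\ref{sub:nu1} and~\ref{sub:nu2}, this proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{AA} A.I. Aptekarev and J. Arves\'u, Asymptotics for multiple Meixner polynomials, arXiv:1207.0463.

\bibitem{ALM} A.I. Aptekarev, G. L\'opez Lagomasino and A. Mart\'inez-Finkelshtein, On Nikishin systems with discrete components and weak asymptotics of multiple orthogonal polynomials, Russian Math. Surveys 72 (2017), 389--449.

\bibitem{BCV} B. Beckermann, J. Coussement and W. Van Assche, Multiple Wilson and Jacobi-Pi\~neiro polynomials, J. Approx. Theory 132 (2005), 155--181.

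\bibitem{BDK} M. Bender, S. Delvaux and A.B.J. Kuijlaars, Multiple Meixner-Pollaczek polynomials and the six-vertex model, J. Approx. Theory 163 (2011); arXiv:1101.2982.

\bibitem{BlDK} P. Bleher, S. Delvaux and A.B.J. Kuijlaars, Random matrix model with external source and a constrained vector equilibrium problem, Comm. Pure Appl. Math. 64 (2011); arXiv:1001.1238.

\bibitem{Del} S. Delvaux, Equilibrium problem for the eigenvalues of banded block Toeplitz matrices, Math. Nachr. 285 (2012), 1935--1962.

\bibitem{Kra} I.V. Krasovsky, Asymptotic distribution of zeros of polynomials satisfying difference equations, arXiv:math-ph/9811018.

\bibitem{KR} A.B.J. Kuijlaars and P. Rom\'an, Recurrence relations and vector equilibrium problems arising from a model of non-intersecting squared Bessel paths, J. Approx. Theory 162 (2010); arXiv:0911.3831.

\bibitem{Lee} D.W. Lee, Difference equations for discrete classical multiple orthogonal polynomials, J. Approx. Theory 150 (2008), 132--152.

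\bibitem{Pol} G. P\'olya, Bemerkung \"uber die Integraldarstellung der Riemannschen $\xi$-Funktion, Acta Math. 48 (1926), 305--317.

\bibitem{Sor} V.N. Sorokin, Generalized Pollaczek polynomials, Sb. Math. 200 (2009), 577--595.

\end{thebibliography}

\end{document}
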